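\documentclass[11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[1]{\langle #1\rangle}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cD}{\mathcal{D}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}

\title{A short proof of the transference principle\\ for sparse random sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Conlon and Gowers showed that the theorems of Tur\'an, Szemer\'edi and Ramsey remain true inside sparse random sets, by proving that every subset and every colouring of such a set has a dense model. We prove this transference principle from first principles in about two pages. The model is found by running the multiplicative weights algorithm on small random samples, and the analysis needs only one second moment, the inequality $e^{-y}\le 1-y+y^2/2$ and monotonicity. No balancedness assumption is required, the probability of failure is exponentially small, and the constants are polynomial in the error.
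\end{abstract}

\section{Introduction}

Many theorems of extremal combinatorics say that a prescribed configuration can be found in every large subset of some complete structure, or in some class of every colouring of it. One can ask whether the complete structure may be replaced by a sparse random subset of itself. Take Szemer\'edi's theorem \cite{Sz}, and let $[n]_p$ contain each element of $[n]=\{1,\dots,n\}$ independently with probability $p$. If $p$ is much smaller than $n^{-1/(k-1)}$, then $[n]_p$ typically has far fewer $k$-term progressions than elements, so a few deletions destroy them all. Conlon and Gowers \cite{CG} and Schacht \cite{Sch} proved that this is the only obstruction.

\begin{theorem}\label{thm:szem}
For every $k\ge3$ and $\delta>0$ there is $C$ such that if $p\ge Cn^{-1/(k-1)}$, then with probability $1-o(1)$ every subset of $[n]_p$ of size at least $\delta|[n]_p|$ contains a $k$-term arithmetic progression.
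\end{theorem}

There are similar results for graphs and hypergraphs. For an $\ell$-uniform hypergraph $H$ with $v_H$ vertices and $e_H\ge2$ edges, let $\pi(H)$ be its Tur\'an density and let
\[
m_\ell(H)=\max_{H'\subseteq H,\ e_{H'}\ge2}\frac{e_{H'}-1}{v_{H'}-\ell}.
\]
When $H$ is a graph, $\pi(H)=1-1/(\chi(H)-1)$.

\begin{theorem}\label{thm:graphs}
Let $H$ be an $\ell$-uniform hypergraph that is not a matching, let $r$ be a positive integer and let $\delta>0$. There are $C,\zeta>0$ such that if $p\ge Cn^{-1/m_\ell(H)}$, then with probability $1-o(1)$ the binomial random hypergraph $G=G^{(\ell)}_{n,p}$ has the following properties.
\begin{enumerate}
\item[(i)] Every subgraph with at least $(\pi(H)+\delta)e_G$ edges contains $H$.
\item[(ii)] Every $r$-colouring of the edges contains a monochromatic copy of $H$.
\item[(iii)] Every subgraph with at most $\zeta p^{e_H}n^{v_H}$ copies of $H$ can be made $H$-free by deleting at most $\delta pn^\ell$ edges.
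\item[(iv)] If $\ell=2$ and $\chi(H)\ge3$, then every $H$-free subgraph with at least $(\pi(H)-\zeta)e_G$ edges can be made $(\chi(H)-1)$-partite by deleting at most $\delta pn^2$ edges.
\end{enumerate}
\end{theorem}

For graphs, (ii) is due to R\"odl and Ruci\'nski \cite{RR}. Conlon and Gowers proved (i), (ii) and (iv) for strictly balanced $H$, and (iii) for simplices. For general $H$, see Schacht \cite{Sch}, Friedgut, R\"odl and Schacht \cite{FRS}, Samotij \cite{Sam} and Conlon, Gowers, Samotij and Schacht \cite{CGSS}. Another route is the container theorem of Balogh, Morris and Samotij \cite{BMS} and Saxton and Thomason \cite{ST}, which now has short proofs by Nenadov and Pham \cite{NP} and Campos and Samotij \cite{CS}.

The main theorem of Conlon and Gowers says more than these statements. It is a \emph{transference principle}, in the spirit of Green and Tao \cite{GT}. Every subset of the random set has a dense model, with nearly the same density on each of many prescribed sets and, after rescaling, essentially no more configurations. Thus dense counting results pass to the random set with asymptotically the same constants, something that containers do not directly give.

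Two further proofs of this principle have appeared recently. Allen, B\"ottcher, Lada and Mergoni Cecchelli \cite{ABLM} extended the original argument, which rests on the Hahn--Banach theorem and polynomial approximation. They removed the balancedness assumption, obtained optimal failure probabilities, and treated weighted and coloured counts. Nenadov \cite{N26} then gave a much shorter proof of a version for subsets, the simplest that we know of. It passes to a partite subhypergraph, builds the model one part at a time from sampled fingerprints and an energy increment, and finishes with the R\"odl--Ruci\'nski deletion method and Janson's inequality.

\subsection{The main result}

Our purpose is to give a simpler proof still. It uses no separation theorem, polynomial approximation, truncation, deletion, partite reduction or container theorem, and it treats subsets and colourings at once.

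Let $X$ be a set of size $N$, and let $X_p$ be its binomial random subset. The \emph{associated measure} of $U\subseteq X$ is $\mu=\mu_U=p^{-1}\one_U$. A \emph{fractional colouring} is a function $g:X\times[r]\to[0,1]$ with $\sum_i g(x,i)=1$ for every $x$. Multiplying a fractional colouring $\kappa$ by $\mu$ gives a rescaled colouring of $U$, namely $(\mu\kappa)(x,i)=\mu(x)\kappa(x,i)$. The configurations are described by a weight function.

\begin{definition}
Let $w$ assign a weight $w(I)\ge0$ to each non-empty $I\subseteq X$. For $0<q\le1$, put
\[
M_q(w)=N\sum_{x\in X}\ \sum_{I,I'\ni x}w(I)w(I')\,q^{1-|I\cap I'|}.
\]
A \emph{count} is a polynomial, in the values of a function $f$ on $X\times[r]$, of the form
\[
P(f)=\sum_{I}\ \sum_{\sigma:I\to[r]}a(I,\sigma)\prod_{x\in I}f(x,\sigma(x)),\qquad\text{where }0\le a(I,\sigma)\le w(I).
\]
\end{definition}

For example, let $w$ be the uniform probability measure on the $k$-term progressions in $[n]$. Then the density of monochromatic progressions is a count, and $M_q(w)$ is bounded for $q=n^{-1/(k-1)}$.

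\begin{theorem}\label{thm:main}
Let $r$ and $m$ be positive integers, let $M\ge1$ and $0<\eps\le1$, and put
\[
\gamma=\frac{\eps^2}{16M},\qquad T=\lfloor\gamma^{-1}\log r\rfloor+1,\qquad C=\frac{rT}{\gamma}.
\]
Suppose that $M_q(w)\le M$ and $Cq\le p\le1$. For each fractional colouring $g$, let $\cP(g)$ be a set of at most $m$ counts. Then, with probability at least $1-m^Te^{-\gamma pN}$, the associated measure $\mu$ of $X_p$ has the following property. For every fractional colouring $\kappa$ there is a fractional colouring $g$ such that
\[
P(\mu\kappa)\ge P(g)-\eps\qquad\text{for every }P\in\cP(g).
\]
\end{theorem}

In Sections \ref{sec:general} and \ref{sec:apps} we deduce the general density, colouring and structural theorems of \cite[Section 9]{CG}, both conditional and unconditional, and then Theorems \ref{thm:szem} and \ref{thm:graphs}. Section \ref{sec:concl} shows how to recover Nenadov's theorem. These consequences are essentially known, and the contribution of this paper is the proof.

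Two features of Theorem \ref{thm:main} are worth noting. For $r\ge2$, the constant $C$ is $O(M^2\eps^{-4}r\log r)$. Also, the counts may depend on the model $g$. This costs nothing in the proof, and it lets us use the ordinary removal lemma as a black box when proving Theorem \ref{thm:graphs}(iii).

\subsection{A description of the argument}

Call $U$ \emph{bad} if some colouring of it has no model. Starting from a bad set, we guess a model $g$, find a count that refutes the guess, and estimate the gradient of that count from a small random sample of $U$. We then lower the weight of each colour at each point according to the gradient, and guess again. If $T$ guesses in a row are refuted, the gradients combine into a non-negative function $\xi$ whose average over $U$ is noticeably smaller than its average over $X$. But $\xi$ is determined by the samples and the chosen counts, so this is very unlikely.

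In \cite{CG}, much of the work goes into the fact that the gradients are unbounded. Two observations remove this difficulty. First, the gradients are non-negative, and both the analysis of the algorithm and the final estimate are \emph{lower} tail bounds, for which a second moment is enough. Secondly, every subset of a bad set is bad. Conditioning on being bad, however unlikely that may be, therefore cannot spoil our bound on the second moment.

The ingredients have their own histories. The telescoping identity \eqref{eq:telescope} and the use of smaller random sets to describe the gradients come from \cite[Sections 3 and 6]{CG}. Charging a factor $p$ for each element of a fingerprint is standard in the container method \cite{BMS,ST}, and fingerprints are sampled at random in Nenadov's papers \cite{N24,N26}. Up to a factor depending on the uniformity, our hypothesis on $M_q$ is the one in \cite{N26}, and weighted and coloured counts are those of \cite{ABLM}. The update rule is the Hedge algorithm of Freund and Schapire \cite{FS}, and Lemma \ref{lem:hedge} is its standard analysis (see \cite{AHK}). Trevisan, Tulsiani and Vadhan \cite{TTV} constructed dense models by boosting, in the case of bounded test functions. Finally, Kozma and Samotij \cite{KS} apply Harris's inequality to a random set conditioned on a decreasing event, as we do.

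\subsection{Notation}

For functions on $X$ we write $\ip{u,v}=N^{-1}\sum_xu(x)v(x)$, $\|u\|_2^2=\ip{u,u}$ and $\|u\|_1=\ip{|u|,1}$. For functions on $X\times[r]$ we write $\ip{u,v}=N^{-1}\sum_{x,i}u(x,i)v(x,i)$. Logarithms are natural.

\section{Exponential weights and lower tails}\label{sec:lemmas}

Since $e^{-y}\le1-y+y^2/2$ for $y\ge0$, and $1+z\le e^z$, every non-negative random variable $Y$ with finitely many values satisfies
\begin{equation}\label{eq:basic}
\E e^{-Y}\le\exp\bigl(-\E Y+\tfrac12\E Y^2\bigr).
\end{equation}
Both lemmas of this section come from \eqref{eq:basic}. The first is deterministic.

\begin{lemma}\label{lem:hedge}
Let $\eta>0$, let $\phi_1,\dots,\phi_T:[r]\to[0,\infty)$, and let $g_t$ be the probability distribution on $[r]$ proportional to $\exp(-\eta\sum_{s<t}\phi_s)$. Then
\[
\sum_{t=1}^T\sum_ig_t(i)\phi_t(i)\le\min_i\sum_{t=1}^T\phi_t(i)+\frac{\log r}{\eta}+\frac\eta2\sum_{t=1}^T\max_i\phi_t(i)^2.
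\]
\end{lemma}

\begin{proof}
Let $Z_t=\sum_i\exp(-\eta\sum_{s<t}\phi_s(i))$. By \eqref{eq:basic},
\[
\log\frac{Z_{t+1}}{Z_t}=\log\sum_ig_t(i)e^{-\eta\phi_t(i)}\le-\eta\sum_ig_t(i)\phi_t(i)+\frac{\eta^2}2\max_i\phi_t(i)^2.
\]
Sum over $t$, and use $Z_1=r$ and $\log Z_{T+1}\ge-\eta\min_i\sum_t\phi_t(i)$.
\end{proof}

For the second we need a trivial case of Harris's inequality. If $\Phi$ is a decreasing function on the subsets of $X$ and $J\subseteq X$, then
\begin{equation}\label{eq:mono}
\E\bigl[\one_{J\subseteq X_p}\Phi(X_p)\bigr]=p^{|J|}\,\E\Phi(X_p\cup J)\le p^{|J|}\,\E\Phi(X_p).
\end{equation}

\begin{lemma}\label{lem:tail}
Let $\eta>0$. For $U\subseteq X$ and $\xi:X\to[0,\infty)$, put
\[
F(U,\xi)=pN\bigl(\eta\ip{1-\mu_U,\xi}-\tfrac12\eta^2\|\xi\|_2^2\bigr).
\]
Then $\E\bigl[\one_{J\subseteq X_p}e^{F(X_p,\xi)}\bigr]\le p^{|J|}$ for every fixed $\xi$ and every $J\subseteq X$.
\end{lemma}

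\begin{proof}
With $Y_x=\eta\xi(x)\one_{x\in X_p}$, we have $F(X_p,\xi)=\sum_x(-Y_x+\E Y_x-\frac12\E Y_x^2)$. The $Y_x$ are independent, so \eqref{eq:basic} gives $\E e^{F(X_p,\xi)}\le1$. As $F$ is decreasing in $U$, the result follows from \eqref{eq:mono}.
\end{proof}

\section{Proof of the transference principle}\label{sec:proof}

Order $X$ arbitrarily. For a count $P$ with coefficients $a$, define
\[
\partial P(g,h)(x,i)=N\sum_{I\ni x}\ \sum_{\substack{\sigma:I\to[r]\\ \sigma(x)=i}}a(I,\sigma)\prod_{\substack{y\in I\\ y<x}}g(y,\sigma(y))\prod_{\substack{y\in I\\ y>x}}h(y,\sigma(y)).
\]
Changing the factors of each monomial from $f$ to $g$ one at a time shows that
\begin{equation}\label{eq:telescope}
P(g)-P(f)=\ip{g-f,\partial P(g,f)}.
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Put $\eta=\eps/(2M)$ and $\theta=q/p$, so that $r\theta T\le\gamma\le1$. Call $U\subseteq X$ \emph{bad} if the conclusion fails for $\mu_U$, and fix a witness $\kappa_U$ for each bad set. Let $b$ be the probability that $X_p$ is bad. We may assume that $b>0$. From now on $U$ is distributed as $X_p$ conditioned on being bad, and $\mu=\mu_U$ and $f=\mu\kappa_U$.

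Counts have non-negative coefficients, so every subset of a bad set is bad, with the same witness. Applying \eqref{eq:mono} to the indicator of being bad gives
\begin{equation}\label{eq:spread}
\P(J\subseteq U)\le p^{|J|}\qquad\text{for every }J\subseteq X.
\end{equation}

\smallskip\noindent\emph{The algorithm.} For $t=1,\dots,T$, do the following.
\begin{enumerate}
\item Let $g_t$ be the fractional colouring with $g_t(x,\cdot)$ proportional to $\exp(-\eta\sum_{s<t}\phi_s(x,\cdot))$.
\item Choose $P_t\in\cP(g_t)$ with $P_t(g_t)-P_t(f)>\eps$. This is possible because $\kappa_U$ is a witness.
\item Independently for each $x\in U$, put $x$ into $B_t$ with probability $\theta$, and give it a random colour with distribution $\kappa_U(x,\cdot)$. Let $h_t(x,i)=q^{-1}$ if $x\in B_t$ has colour $i$, and $h_t(x,i)=0$ otherwise.
\item Let $\phi_t=\partial P_t(g_t,h_t)$, which is non-negative.
\end{enumerate}
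Given $U$ and everything before step 3 of round $t$, the vectors $h_t(x,\cdot)$ are independent with means $f(x,\cdot)$. The conditional expectation of $\phi_t$ is therefore $\partial P_t(g_t,f)$, and \eqref{eq:telescope} gives
\begin{equation}\label{eq:gain}
\E\ip{g_t-f,\phi_t}>\eps.
\end{equation}

\smallskip\noindent\emph{The second moment.} Write $I_{>x}=\{y\in I:y>x\}$. Since $a(I,\sigma)\le w(I)$, $\sum_jg_t(y,j)=1$ and $\sum_jh_t(y,j)=q^{-1}\one_{y\in B_t}$, every $\phi_t(x,i)$ is at most
\[
\psi_t(x)=N\sum_{I\ni x}w(I)\,q^{-|I_{>x}|}\one_{I_{>x}\subseteq B_t}.
\]
By \eqref{eq:spread}, $\P(J\subseteq B_t)\le(\theta p)^{|J|}=q^{|J|}$ for every $J$. Expanding the square, we obtain
\begin{equation}\label{eq:second}
\E\|\psi_t\|_2^2\le N\sum_x\sum_{I,I'\ni x}w(I)w(I')\,q^{-|I_{>x}\cap I'_{>x}|}\le M_q(w)\le M.
\end{equation}

\smallskip\noindent\emph{A function that $U$ underestimates.} Let $\xi(x)=\min_iT^{-1}\sum_t\phi_t(x,i)$. Since $\sum_if(x,i)=\mu(x)$, we have $T^{-1}\sum_t\ip{f,\phi_t}\ge\ip{\mu,\xi}$. On the other hand, applying Lemma \ref{lem:hedge} at each $x$ and averaging gives
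\[
\frac1T\sum_t\ip{g_t,\phi_t}\le\ip{1,\xi}+\frac{\log r}{\eta T}+\frac{\eta}{2T}\sum_t\|\psi_t\|_2^2.
\]
Subtract and take expectations. By \eqref{eq:gain} and \eqref{eq:second},
\[
\E\ip{1-\mu,\xi}\ge\eps-\frac{\log r}{\eta T}-\frac{\eta M}2.
\]
Also $0\le\xi\le T^{-1}\sum_t\psi_t$, so $\E\|\xi\|_2^2\le M$ by convexity. With $F$ as in Lemma \ref{lem:tail}, it follows that
\begin{equation}\label{eq:lower}
\E F(U,\xi)\ge pN\Bigl(\eta\eps-\eta^2M-\frac{\log r}T\Bigr)\ge pN(8\gamma-4\gamma-\gamma)=3\gamma pN.
\end{equation}

\smallskip\noindent\emph{The union bound.} The \emph{record} $\tau$ of a run consists of the counts $P_1,\dots,P_T$ and the coloured sets $B_1,\dots,B_T$. Its first $t-1$ rounds determine $g_t$, and the whole record determines $\xi=\xi_\tau$, without reference to $U$. In particular, each sequence of coloured sets occurs in at most $m^T$ records. Write $B_\tau=\bigcup_tB_t$ and $|\tau|=\sum_t|B_t|$. Given $U$, the probability of producing $\tau$ is at most $\theta^{|\tau|}\one_{B_\tau\subseteq U}$. By Lemma \ref{lem:tail},
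\[
b\,\E e^{F(U,\xi)}\le\sum_\tau\theta^{|\tau|}\,\E\bigl[\one_{B_\tau\subseteq X_p}e^{F(X_p,\xi_\tau)}\bigr]\le\sum_\tau\theta^{|\tau|}p^{|B_\tau|}.
\]
The sum of $\theta^{|\tau|}p^{|B_\tau|}$ over all sequences of coloured sets factorises over the points of $X$: for each point we choose the rounds in which it is sampled and its colours in those rounds. As $(1+r\theta)^T-1\le e^\gamma-1\le2\gamma$, this gives
\[
b\,\E e^{F(U,\xi)}\le m^T\bigl(1+p((1+r\theta)^T-1)\bigr)^N\le m^Te^{2\gamma pN}.
\]
By Jensen's inequality and \eqref{eq:lower}, the left-hand side is at least $b\,e^{3\gamma pN}$. Hence $b\le m^Te^{-\gamma pN}$.
\end{proof}

\section{Density, colouring and structural theorems}\label{sec:general}

We now put Theorem \ref{thm:main} into the forms used in \cite{CG}. Let $S$ be a non-empty family of ordered $k$-tuples, each consisting of distinct elements of $X$. For $f:X\to\mathbb{R}$, put
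\[
\Lambda(f)=\frac1{|S|}\sum_{s\in S}f(s_1)\cdots f(s_k).
\]
Thus $A\subseteq X$ contains $\Lambda(p^{-1}\one_A)p^k|S|$ members of $S$. Let $w_S(I)$ be the proportion of members of $S$ whose underlying set is $I$.

Throughout this section we assume that $M_q(w_S)\le M$ and $Cq\le p\le1$, and that $U=X_p$ has associated measure $\mu$. Each statement asserts the existence of constants $C,c>0$ depending only on $k$, $M$ and the numerical parameters it mentions. \emph{With very high probability} means with probability at least $1-Ce^{-cpN}$. By enlarging $C$, we may always assume that $pN$ is large. By Chernoff's inequality, $\|\mu\|_1=|U|/(pN)$ is within any fixed positive distance of $1$ with very high probability.

We begin with the structural theorem, which contains \cite[Theorem 9.6 and Corollary 9.7]{CG}.

\begin{theorem}\label{thm:model}
Let $0<\eps\le1$. For each $g:X\to[0,1]$, let $\cV(g)$ be a family of at most $e^{cpN}$ subsets of $X$. With very high probability, for every $f$ with $0\le f\le\mu$ there is $g:X\to[0,1]$ such that
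\[
-\eps\le\Lambda(f)-\Lambda(g)\le\eps+\Lambda(\mu)-1
\]
and $|\ip{f-g,\one_V}|\le\eps$ for every $V\in\cV(g)$. If $\cV(g)$ does not depend on $g$, then $g$ may be taken to be the indicator of a set.
\end{theorem}

\begin{proof}
Let $w$ be obtained from $w_S$ by adding $1/N$ to the weight of each singleton. Then $M_q(w)=M_q(w_S)+2k+1$. Take $r=2$ and regard a function on $X\times[2]$ as a pair $(f_1,f_2)$. The fractional colourings are the pairs $(g,1-g)$, and $(f,\mu-f)$ has the form $\mu\kappa$. Apply Theorem \ref{thm:main}, with error $\eps/3$, to the counts
\[
\Lambda(f_1),\qquad\Lambda(f_1+f_2)-\Lambda(f_1),\qquad\ip{f_1,\one_V},\qquad\ip{f_1+f_2,1}-\ip{f_1,\one_V}\qquad(V\in\cV(g)).
\]
There are at most $4e^{cpN}$ of these, so the theorem applies with very high probability if $c\le\gamma/(2T)$. The first two counts give the bounds on $\Lambda(f)-\Lambda(g)$, with $\eps/3$ in place of $\eps$. The last two give
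\[
-\eps/3\le\ip{f-g,\one_V}\le\eps/3+\|\mu\|_1-1,
\]
and the right-hand side is at most $2\eps/3$ with very high probability.

For the last assertion, let $B$ contain each $x$ independently with probability $g(x)$. Then $\Lambda(\one_B)$ has mean $\Lambda(g)$ and variance at most $\sum_{I\cap I'\ne\emptyset}w_S(I)w_S(I')\le M/N$. By Hoeffding's inequality, $|\ip{\one_B-g,\one_V}|>\eps/3$ with probability at most $2e^{-2\eps^2N/9}$ for each $V$. So if $c\le\eps^2/9$ and $N$ is large, there is a choice of $B$ for which replacing $g$ by $\one_B$ changes every quantity in question by at most $\eps/3$.
\end{proof}

The next two results contain \cite[Theorems 9.4 and 9.5]{CG}.

\begin{theorem}\label{thm:density}
Let $\rho,\beta,\eps\in(0,1]$, and suppose that every subset of $X$ of size at least $\rho N$ contains at least $\beta|S|$ members of $S$. With very high probability, every $A\subseteq U$ with $|A|\ge(\rho+\eps)|U|$ contains at least $(\beta-\eps)p^k|S|$ members of $S$.
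\end{theorem}

\begin{proof}
We may assume that $|U|\ge(1-\eps/2)pN$ and $\rho+\eps\le1$. Then $f=p^{-1}\one_A$ has $\|f\|_1\ge\rho+\eps/2$. Theorem \ref{thm:model}, with error $\eps/2$ and $\cV=\{X\}$, gives a set $B$ with $|B|\ge\rho N$ and $\Lambda(f)\ge\Lambda(\one_B)-\eps/2\ge\beta-\eps$.
\end{proof}

\begin{theorem}\label{thm:colouring}
Let $r$ be a positive integer and let $\beta,\eps\in(0,1]$. Suppose that in every $r$-colouring of $X$ at least $\beta|S|$ members of $S$ are monochromatic. With very high probability, every $r$-colouring of $U$ contains at least $(\beta-\eps)p^k|S|$ monochromatic members of $S$.
\end{theorem}

\begin{proof}
Extend the colouring to $X$ arbitrarily, and apply Theorem \ref{thm:main} with $w=w_S$ and the single count $P(f)=\sum_i\Lambda(f(\cdot,i))$. For any fractional colouring $g$, the value $P(g)$ is the expected proportion of monochromatic members of $S$ when each $x$ independently receives a colour with distribution $g(x,\cdot)$. Hence $P(g)\ge\beta$.
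\end{proof}

Removal and stability theorems both say that a set with few configurations nearly avoids a set of some special kind. Because our counts may depend on the model, such statements transfer however many special sets there are.

\begin{theorem}\label{thm:avoid}
Let $\rho\in\mathbb{R}$, let $\alpha,\beta,\eps\in(0,1]$, and let $\cD$ be any family of subsets of $X$. Suppose that every $B\subseteq X$ with $|B|\ge\rho N$ and $\Lambda(\one_B)\le\beta$ satisfies $|B\cap D|\le\alpha N$ for some $D\in\cD$. With very high probability, every $A\subseteq U$ with $|A|\ge(\rho+2\eps)pN$ and $\Lambda(p^{-1}\one_A)\le\beta\eps^k/2$ satisfies $|A\cap D|\le(\alpha+2\eps)pN$ for some $D\in\cD$.
\end{theorem}

\begin{proof}
For $g:X\to[0,1]$, let $B_g=\{x:g(x)\ge\eps\}$, so that $\eps\one_{B_g}\le g\le\one_{B_g}+\eps$. If the hypothesis applies to $B_g$, choose a corresponding $D_g\in\cD$ and let $\cV(g)=\{X,D_g\}$. Otherwise let $\cV(g)=\{X\}$.

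Let $g$ be the model of $f=p^{-1}\one_A$ given by Theorem \ref{thm:model} with error $\beta\eps^k/2\le\eps$. Then $\Lambda(\one_{B_g})\le\eps^{-k}\Lambda(g)\le\beta$ and $|B_g|/N\ge\|f\|_1-2\eps\ge\rho$. So $D_g$ is defined, and
\[
\ip{f,\one_{D_g}}\le\ip{g,\one_{D_g}}+\eps\le|B_g\cap D_g|/N+2\eps\le\alpha+2\eps.\qedhere
\]
\end{proof}

\section{Applications}\label{sec:apps}

Our failure probabilities are $o(1)$ as soon as $pN\to\infty$, which we now assume. The assumption cannot be avoided, since otherwise $U$ is empty with probability bounded away from zero. This is the reason for excluding matchings from Theorem \ref{thm:graphs}.

\subsection{Checking the second moment}

Let $d(J)$ be the proportion of members of $S$ that contain every element of $J$. The usual codegree condition is enough to bound $M_q(w_S)$.

\begin{lemma}\label{lem:codegree}
If $d(J)\le Kq^{|J|-1}/N$ for every non-empty $J\subseteq X$, then $M_q(w_S)\le2^{k-1}K^2$.
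\end{lemma}

\begin{proof}
Fix a $k$-set $I$ and $x\in I$. Grouping the sets $I'$ according to $J=I\cap I'$ gives
\[
\sum_{I'\ni x}w_S(I')q^{1-|I\cap I'|}\le\sum_{x\in J\subseteq I}d(J)q^{1-|J|}\le2^{k-1}K/N.
\]
Now use $\sum_{I\ni x}w_S(I)=d(\{x\})\le K/N$ and sum over $x$.
\end{proof}

We check this condition in each of the three settings of \cite[Section 9]{CG}. There $S$ is \emph{homogeneous}, meaning that for each $j$ and $x$ exactly $|S|/N$ tuples have $s_j=x$.

\smallskip\noindent\emph{Two degrees of freedom.} Suppose that $S$ is homogeneous and that a tuple is determined by its entries in any two positions. Let $q=(|S|/N)^{-1/(k-1)}$. Then $d(\{x\})=k/N$, and for $2\le|J|\le k$ we have $d(J)\le k^2/|S|=k^2q^{k-1}/N$. So we may take $K=k^2$.

\smallskip\noindent\emph{Copies of a hypergraph.} Let $X$ be the edge set of $K_n^{(\ell)}$, let $S$ list the edges of each labelled copy of $H$, and let $q=n^{-1/m_\ell(H)}$. Suppose that $J$ spans $v$ vertices and $d(J)>0$. Then $J$ is a copy of a subgraph of $H$, so $v-\ell\ge(|J|-1)/m_\ell(H)$. Hence $d(J)=O_H(n^{-v})=O_H(q^{|J|-1}/N)$. If $H$ is not a matching, then $m_\ell(H)\ge1/(\ell-1)$, and so $qN\to\infty$.

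\smallskip\noindent\emph{The conditional theorems.} In \cite[Theorems 9.1--9.3]{CG}, $S$ is homogeneous and the non-empty sets $S_{x,y}=\{s:s_1=x,\ s_k=y\}$ have a common size $u$. It is assumed that for every $q\ge p_0$ the measures $\mu_i=q^{-1}\one_{U_i}$ of independent copies $U_1,\dots,U_k$ of $X_q$ satisfy, with probability $1-o(N^{-k})$,
\[
\frac N{|S|}\sum_{s:\,s_j=x}\ \prod_{i\in L}\mu_i(s_i)\le\frac32
\qquad\text{and}\qquad
\frac1u\sum_{s\in S_{x,y}}\ \prod_{1<i<k}\mu_i(s_i)\le\frac{\alpha q|S|}{uN}
\]
for all $x,y,j$ and all $L\subsetneq[k]\setminus\{j\}$, where $\alpha$ is a constant. Given $p\ge Cp_0$, take $q=p/C$, which is eventually at least $1/N$.

Fix $s\in S$. The event that $s_i\in U_i$ for every $i$ has probability $q^k\ge N^{-k}$, so for large $N$ it is compatible with these inequalities. The first then says that at most $\frac32q^{|L|}|S|/N$ tuples agree with $s$ in the positions $L\cup\{j\}$. The second says that $1\le\alpha q^{k-1}|S|/N$, which is the corresponding bound for all $k$ positions. A set $J$ can be placed in a tuple in at most $k!$ ways, so we may take $K=k!\max\{3/2,\alpha\}$.

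\smallskip
Thus the results of Section \ref{sec:general} imply all the theorems of \cite[Section 9]{CG}. To obtain Theorems \ref{thm:szem} and \ref{thm:graphs}, it remains to supply the dense statements. In each of them $n$ is sufficiently large.

\subsection{Density and colouring results}

\begin{proof}[Proof of Theorem \ref{thm:szem}]
Let $X=[n]$ and let $S$ be the family of increasing $k$-term progressions. Then $|S|=\Theta_k(n^2)$, each point lies in $O_k(n)$ progressions and each pair lies in $O_k(1)$. So Lemma \ref{lem:codegree} applies with $q=n^{-1/(k-1)}$. By Szemer\'edi's theorem and the averaging argument of Varnavides \cite{V}, there is $\beta>0$ such that every subset of $[n]$ of size at least $\delta n/2$ contains at least $\beta|S|$ progressions. Apply Theorem \ref{thm:density} with $\rho=\delta/2$ and $\eps=\min\{\delta,\beta\}/2$.
\end{proof}

For the rest of the section, $X$ is the edge set of $K_n^{(\ell)}$ and $S$ is the family of labelled copies of $H$.

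\begin{proof}[Proof of Theorem \ref{thm:graphs}(i) and (ii)]
Let $\rho=\pi(H)+\delta/2$, which we may assume is less than $1$. The supersaturation theorem of Erd\H{o}s and Simonovits \cite{ES} gives $\beta>0$ such that every hypergraph with at least $\rho N$ edges contains at least $\beta|S|$ members of $S$. So (i) follows from Theorem \ref{thm:density} with $\eps=\min\{\delta,\beta\}/2$.

By Ramsey's theorem, there is $n_0$ such that every $r$-colouring of $K_{n_0}^{(\ell)}$ contains a monochromatic $H$. Averaging over sets of $n_0$ vertices shows that in every $r$-colouring of $X$ at least $n_0^{-v_H}|S|$ members of $S$ are monochromatic. So (ii) follows from Theorem \ref{thm:colouring}.
\end{proof}

\subsection{Removal and stability}

The hypergraph removal lemma \cite{G,NRS,RS} states that for every $\alpha>0$ there is $\beta>0$ such that every $B\subseteq X$ with $\Lambda(\one_B)\le\beta$ can be made $H$-free by deleting at most $\alpha N$ edges. The stability theorem of Erd\H{o}s and Simonovits \cite{Sim} states that if $H$ is a graph with $\chi(H)\ge3$, then for every $\alpha>0$ there is $\lambda>0$ such that every $H$-free graph with at least $(\pi(H)-\lambda)N$ edges can be made $(\chi(H)-1)$-partite by deleting at most $\alpha N$ edges.

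\begin{proof}[Proof of Theorem \ref{thm:graphs}(iii) and (iv)]
We may assume that $\delta\le1$. For (iii), let $\cD$ consist of the complements of the $H$-free hypergraphs. The removal lemma gives the hypothesis of Theorem \ref{thm:avoid} with $\alpha=\delta/2$, $\rho=-1$ and some $\beta>0$. The conclusion, with $\eps=\delta/4$, is (iii).

For (iv), let $\cD$ consist of the complements of the $(\chi(H)-1)$-partite graphs. Take $\lambda<\pi(H)$ from the stability theorem with parameter $\delta/4$, and $\beta$ from the removal lemma with parameter $\min\{\lambda/2,\delta/4\}$. Applying the removal lemma and then the stability theorem gives the hypothesis of Theorem \ref{thm:avoid} with $\alpha=\delta/2$ and $\rho=\pi(H)-\lambda/2$. Take $\eps=\min\{\lambda/8,\delta/4\}$. Then every $H$-free subgraph of $G$ with at least $(\pi(H)-\lambda/4)pN$ edges can be made $(\chi(H)-1)$-partite by deleting at most $\delta pN$ edges. Since $e_G=(1+o(1))pN$ with probability $1-o(1)$, this proves (iv) for any $\zeta\le\lambda/5$.
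\end{proof}

\section{Concluding remarks}\label{sec:concl}

The upper bound in Theorem \ref{thm:model} involves $\Lambda(\mu)$, which need not be close to $1$ with very high probability. For this reason, Nenadov \cite[Theorem 1.1]{N26} allows one to pass first to a large subset $U'\subseteq U$ that does not contain too many configurations. That form follows from Theorem \ref{thm:main} by using a third colour.

Given $A\subseteq U'\subseteq U$ with $|U\setminus U'|\le\delta pN$, colour $U$ with the classes $A$, $U'\setminus A$ and $U\setminus U'$. Use the counts from the proof of Theorem \ref{thm:model}, with $f_1+f_2+f_3$ in place of $f_1+f_2$ in the last of them, together with $\ip{f_3,1}$. The resulting model $(g_1,g_2,g_3)$, with error $\eps$, has $\|g_3\|_1\le\delta+\eps$. Since $N\sum_xd(\{x\})^2\le M$, the Cauchy--Schwarz inequality gives
\[
\Lambda(g_1+g_2)\ge1-\sum_xd(\{x\})g_3(x)\ge1-\sqrt{M(\delta+\eps)}.
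\]
The count $\Lambda(f_1+f_2)-\Lambda(f_1)$ now yields
\[
\Lambda(p^{-1}\one_A)-\Lambda(g_1)\le\Lambda(p^{-1}\one_{U'})-1+\eps+\sqrt{M(\delta+\eps)}.
\]
The lower bound, the densities on the sets $V$ and the rounding of $g_1$ to a set are as before.

Finally, one might ask for the best constant in Theorem \ref{thm:main}. Our argument runs for about $\eps^{-2}$ rounds, and the samples together must occupy at most about an $\eps^2$ proportion of $U$, which accounts for the factor $\eps^{-4}$. We do not know whether this exponent can be reduced by reusing a single sample in every round.

\end{document}
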